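\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathcal X}
\newcommand{\BB}{\mathcal B}
\newcommand{\RR}{\mathcal R}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}

\title{On the Complete Learning Curves and the Tempered Overfitting\\ of Kernel Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Learning curves of kernel regression are usually computed after replacing the eigenfunctions of the kernel by independent Gaussian variables. For actual kernels in fixed dimension, the resulting prediction has been justified mainly when the ridge is large enough for the sample covariance to concentrate. We remove this restriction for every kernel whose reproducing kernel Hilbert space is a Sobolev space $H^r$ on a $d$-dimensional domain or manifold, provided that $d\ge3$ or $r<d$. The expected generalization error of kernel ridge regression agrees with the Gaussian prediction up to constant factors, for every square-integrable true function, every noise level and every ridge in $[0,1]$. In particular, the Laplace kernel and the neural tangent kernel overfit in a tempered way for all $d\ge2$, as has been conjectured. For Mat\'ern kernels on domains we identify the limiting error of interpolation through a Poisson process. A condition on the dimension is needed: if $d\le2$ and $r>1+d/2$, the Gaussian prediction is false and the error of interpolation diverges.
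\end{abstract}

\section{Introduction}

Let $(x_1,y_1),\dots,(x_n,y_n)$ be independent observations from the model $y=f^*(x)+\epsilon$, where $x$ has distribution $\mu$ on a set $\XX$ and the noise has variance $\sigma^2$. Kernel ridge regression (KRR) with ridge $\lambda\ge0$ returns a function $\hat f_\lambda$ in a reproducing kernel Hilbert space (RKHS) $\HH$. Its \emph{learning curve} is the expected generalization error
\[
 \RR_n(\lambda)=\E\,\|\hat f_\lambda-f^*\|_{L^2(\mu)}^2,
\]
viewed as a function of $n$, $\lambda$, $\sigma$ and $f^*$.

The best point of this curve is well understood. Building on \citet{FS20}, \citet{ZLL24} proved that well-tuned spectral algorithms are minimax optimal on Sobolev-type RKHSs under every positive source condition up to their qualification. They presented this as a step towards a larger aim, namely to determine the whole learning curve without the \emph{Gaussian design} assumption.

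That assumption treats the eigenfunctions $e_i(x)$ of the kernel as independent normal variables. Let $\lambda_i$ be the eigenvalues, and put
\begin{equation}\label{eq:B}
 \BB(\kappa)=\sum_i\Big(\frac{\kappa}{\lambda_i+\kappa}\Big)^2\langle f^*,e_i\rangle_{L^2}^2,
 \qquad \mathcal N_p(\kappa)=\sum_i\Big(\frac{\lambda_i}{\lambda_i+\kappa}\Big)^p .
\end{equation}
The predicted error \citep{BCP20,SGW20,CLKZ21} is
\[
 \frac{\BB(\kappa_n)+\sigma^2\mathcal N_2(\kappa_n)/n}{1-\mathcal N_2(\kappa_n)/n},
 \qquad\text{where}\quad \frac{\lambda}{\kappa_n}+\frac{\mathcal N_1(\kappa_n)}{n}=1 .
\]
If $\lambda_i\asymp i^{-\beta}$, this has the order
\begin{equation}\label{eq:pred}
 \BB(\kappa)+\sigma^2\,\frac{\kappa^{-1/\beta}}{n},\qquad \kappa=\lambda+n^{-\beta}.
\end{equation}
According to \eqref{eq:pred}, interpolation behaves like KRR with ridge $n^{-\beta}$. It should fit noisy labels at a cost of order $\sigma^2$, which \citet{M22} named \emph{tempered overfitting} and predicted for the Laplace kernel and the neural tangent kernel (NTK). It should also recover noiseless functions at the optimal rate, however rough they are.

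For $\lambda\lesssim n^{-\beta}$, the usual integral operator technique cannot prove such statements, because the sample covariance no longer concentrates. A random design has holes of volume $(\log n)/n$ and pairs of points at distance $n^{-2/d}$, and the Gaussian model sees neither. We show that holes never change the order of the error, while close pairs do so in low dimension. Our contributions are the following.

\begin{itemize}
\item Let $\HH$ be the Sobolev space $H^r(\XX)$ with any equivalent Hilbert norm, and let $d\ge3$ or $r<d$. Theorem~\ref{thm:main} shows that $\RR_n(\lambda)$ has the order \eqref{eq:pred}, with constants independent of $n$, $\lambda\in[0,1]$, $\sigma\ge0$ and $f^*\in L^2$. No source condition is assumed and no logarithm is lost. Theorem~\ref{thm:gf} treats gradient flow at all training times.
\item Tempered overfitting follows for all these kernels. For Mat\'ern kernels on domains, Theorem~\ref{thm:limit} shows that $\RR_n(0)$ converges to $\sigma^2\mathsf V(d,r)$. The constant does not depend on the domain, the design density or the bandwidth.
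\item Theorem~\ref{thm:low} shows that \eqref{eq:pred} fails if $d\le2$ and $r>1+d/2$. As a result, two kernels with identical eigenvalues and uniformly bounded eigenfunctions can overfit in different ways.
\end{itemize}

The main new tool is a hole-filling argument. We insert a fixed number of extra observations into a hole and express the original estimator through the enlarged one. Exchangeability then gains a negative power of the size of the hole. The argument does not need the estimator to depend locally on the data, and this is why it applies to every equivalent norm.

Section~\ref{sec:pre} fixes the notation and Section~\ref{sec:main} states the results. Section~\ref{sec:ex} gives examples, and Section~\ref{sec:disc} discusses what is and is not settled. The proofs are in Section~\ref{sec:proofs}, and the appendix collects standard facts about Sobolev spaces.

\subsection{Related work}

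The Gaussian prediction, or its order, has been proved under independence or concentration assumptions on the feature vector \citep{BLLT20,CM24,MS24,CLKB24}. For kernels in fixed dimension, \citet{LZL23} found the order of the KRR curve for true functions with power-law coefficients and $\lambda=n^{-\theta}$, $\theta<\beta$. \citet{LGSL24} obtained exact asymptotics in this range for analytic spectral algorithms, and we borrow their use of contour integrals. For $\theta\ge\beta$ the available bounds are one-sided; see the survey of \citet{LZLLL24}. \citet{LPW24} obtained rates for noiseless KRR up to logarithmic factors.

Interpolation of noisy labels is known to be inconsistent in fixed dimension \citep{RZ19,B22,BBP23,H23}. These lower bounds do not separate tempered overfitting from catastrophic overfitting, in which the error diverges. The upper bounds of \citet{BS24} for power-law spectra grow with $n$. We take from \citet{RZ19} and \citet{B22} the interpolant made of disjoint bumps and the use of Gagliardo--Nirenberg inequalities for lower bounds. \citet{JVS24} showed that close pairs cause catastrophic overfitting for univariate ReLU networks.

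Sampling inequalities come from scattered data approximation \citep{NWW05}. In that theory, error bounds for functions outside $\HH$ involve the mesh ratio of the points and assume smoothness above $d/2$ \citep{NWW06}. \citet{KS24} measured the quality of random points by the local size of their holes. \citet{KNS22} showed that a specially designed method attains the optimal noiseless rates from i.i.d.\ points.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic concepts}

Let $k$ be a continuous kernel on a compact set $\XX\subset\R^D$, with RKHS $\HH$. Write $k_x=k(x,\cdot)$, $L^2=L^2(\XX,\mu)$ and $B(x,h)=\{z\in\XX:|z-x|<h\}$. Let $S_k:\HH\to L^2$ be the inclusion. The integral operator $L_k=S_kS_k^*$ has eigenvalues $\lambda_i$ and orthonormal eigenfunctions $e_i$. In our setting $\HH$ is dense in $L^2$, so
\[
 \BB(\kappa)=\|\kappa(L_k+\kappa)^{-1}f^*\|_{L^2}^2 .
\]
This function is nondecreasing, is at most $\|f^*\|_{L^2}^2$, and tends to zero as $\kappa\to0$. It satisfies $\BB(a\kappa)\le a^2\BB(\kappa)$ for $a\ge1$.

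Constants $c,C$, and those implied by $\lesssim$ and $\asymp$, depend only on $\XX$, $\mu$ and $k$ unless we say otherwise.

\subsection{Spectral algorithms}

For a sample $Z$ with design $X$, let $\mathbb K=(k(x_i,x_j))_{i,j}$ and
\begin{equation}\label{eq:TX}
 T_X=\frac1n\sum_jk_{x_j}\otimes k_{x_j},\qquad g_Z=\frac1n\sum_jy_jk_{x_j}.
\end{equation}
A filter function $\varphi$ defines the estimator $\varphi(T_X)g_Z$. The filter $(t+\lambda)^{-1}$ gives KRR:
\begin{equation}\label{eq:krr}
 \hat f_\lambda=\sum_jc_jk_{x_j},\qquad c=(\mathbb K+n\lambda)^{-1}y .
\end{equation}
Under our assumptions $\mathbb K$ is almost surely invertible, and $\hat f_0$ is the interpolant of minimum norm. The filter $\varphi_\nu(t)=(1-e^{-\nu t})/t$ gives the gradient flow estimator $\hat f^{\rm gf}_\nu$ at time $\nu$.

We write $\ell_j$ for the KRR fit to the $j$th unit vector, so that $\hat f_\lambda=\sum_jy_j\ell_j$.

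\section{Main results}\label{sec:main}

\subsection{Assumptions}

\begin{assumption}[Design]\label{as:design}
$\XX$ is the closure of a bounded Lipschitz domain in $\R^d$, or a compact connected smooth $d$-dimensional submanifold of $\R^D$ without boundary. The density of $\mu$ with respect to volume lies between two positive constants.
\end{assumption}

\begin{assumption}[Sobolev RKHS]\label{as:sob}
$\HH=H^r(\XX)$ with equivalent norms, for some $r>d/2$.
\end{assumption}

We put $\beta=2r/d$ and $\gamma=r-d/2$. Then $\mu(B(x,h))\asymp h^d$ for $h\lesssim1$, and $\lambda_i\asymp i^{-\beta}$ \citep{ET96}. The kernel need not be stationary.

\begin{assumption}[True function and noise]\label{as:noise}
$f^*\in L^2$, $\E[\epsilon\mid x]=0$ and $\E[\epsilon^2\mid x]=\sigma^2$, where $\sigma\ge0$.
\end{assumption}

\begin{assumption}[Dimension]\label{as:dim}
Either $d\ge3$ or $r<d$.
\end{assumption}

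\subsection{Learning curves}

\begin{theorem}[Learning curve of KRR]\label{thm:main}
Let Assumptions \ref{as:design}--\ref{as:dim} hold. For all $n\ge2$ and $0\le\lambda\le1$,
\[
 \RR_n(\lambda)\asymp\BB(\kappa)+\sigma^2\,\frac{\kappa^{-1/\beta}}{n},\qquad \kappa=\lambda+n^{-\beta}.
\]
The constants do not depend on $n$, $\lambda$, $\sigma$ or $f^*$. If $\lambda\ge n^{-\beta}$, Assumption~\ref{as:dim} is not needed.
\end{theorem}

Let $[\HH]^s$ be the interpolation space with squared norm $\sum_i\lambda_i^{-s}\langle f,e_i\rangle_{L^2}^2$.

\begin{corollary}\label{cor}
Let Assumptions \ref{as:design}--\ref{as:dim} hold.
\begin{enumerate}
\item[(a)] For every $f^*\in L^2$, we have $c\sigma^2\le\liminf_n\RR_n(0)\le\limsup_n\RR_n(0)\le C\sigma^2$.
\item[(b)] If $\sigma=0$ and $0<s\le2$, then $\RR_n(0)\lesssim n^{-s\beta}\|f^*\|_{[\HH]^s}^2$.
\item[(c)] Suppose that $\sum_{i\ge j}\langle f^*,e_i\rangle_{L^2}^2\asymp j^{-s\beta}$ with $s>0$, $s\ne2$. For $\lambda=n^{-\theta}$ with $0\le\theta\le\infty$, and any noise level $\sigma=\sigma_n$,
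\[
 \RR_n(\lambda)\asymp n^{-\min(s,2)\min(\theta,\beta)}+\sigma_n^2\,n^{-\max(1-\theta/\beta,\,0)},
\]
where the constants also depend on $f^*$.
\end{enumerate}
\end{corollary}

Part (a) is tempered overfitting. Part (b) applies to unbounded and discontinuous functions. Part (c) contains the noiseless and noisy regimes predicted by \citet{CLKZ21} and the crossovers between them.

For Mat\'ern kernels the limit in (a) exists. Let $\Pi$ be a Poisson process of unit intensity on $\R^d$, and let $\Pi_R=\{z\in\Pi:|z|<R\}$. For large $R$, let $(w_z^R)_{z\in\Pi_R}$ be the real weights that minimize
\[
 \int_{\R^d}\Big|1-\sum_{z\in\Pi_R}w_z\,e^{\mathrm i\langle\xi,z\rangle}\Big|^2|\xi|^{-2r}\dd\xi .
\]

\begin{theorem}[Limit of the interpolation error]\label{thm:limit}
Let Assumptions \ref{as:design}--\ref{as:dim} hold, where $\XX$ is a domain and $k(x,x')$ is a multiple of $\int e^{\mathrm i\langle\xi,x-x'\rangle}(b^2+|\xi|^2)^{-r}\dd\xi$ for some $b>0$. Then the limits $w_z=\lim_{R\to\infty}w_z^R$ exist almost surely, and for every $f^*\in L^2$,
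\[
 \lim_{n\to\infty}\RR_n(0)=\sigma^2\,\mathsf V(d,r),\qquad \mathsf V(d,r)=\E\sum_{z\in\Pi}w_z^2\in(0,\infty).
\]
\end{theorem}

\begin{theorem}[Gradient flow]\label{thm:gf}
Let Assumptions \ref{as:design}--\ref{as:dim} hold. Let $n\ge2$, $\nu\ge1$ and $\kappa=\nu^{-1}+n^{-\beta}$. Then
\begin{equation}\label{eq:gf}
 \E\big\|\hat f^{\rm gf}_\nu-(I-e^{-\nu L_k})f^*\big\|_{L^2}^2\lesssim\big(\sigma^2+\BB(\kappa)\big)\frac{\kappa^{-1/\beta}}{n}.
\end{equation}
If $\BB(\kappa)\le C_0\sigma^2$, then, with constants that also depend on $C_0$,
\[
 \E\|\hat f^{\rm gf}_\nu-f^*\|_{L^2}^2\asymp\|e^{-\nu L_k}f^*\|_{L^2}^2+\sigma^2\min\Big(\frac{\nu^{1/\beta}}{n},1\Big).
\]
\end{theorem}

For a fixed $\sigma>0$, the last condition holds at all times with $C_0=\|f^*\|_{L^2}^2/\sigma^2$.

\begin{theorem}[Failure in low dimension]\label{thm:low}
Let Assumptions \ref{as:design}--\ref{as:noise} hold with $d\le2$, $r>1+d/2$ and $\sigma>0$. For $n\ge C$ and $0\le a\le1$,
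\[
 \RR_n(an^{-\beta})\gtrsim\begin{cases}\sigma^2a^{-1/2},&d=1,\\ \sigma^2\log(e/a),&d=2.\end{cases}
\]
In particular $\RR_n(0)=\infty$. The divergence also occurs for typical designs. With probability tending to one, $\E[\|\hat f_0-f^*\|_{L^2}^2\mid X]$ is at least $c\sigma^2\log n$ if $d=2$, and at least $\sigma^2n/b_n$ if $d=1$, for any given sequence $b_n\to\infty$.
\end{theorem}

Thus, among kernels with $r>1+d/2$, the Gaussian prediction has the right order along the whole curve if and only if $d\ge3$.

\section{Examples}\label{sec:ex}

\subsection{Mat\'ern and Laplace kernels}
The Mat\'ern kernel of smoothness $\gamma$ satisfies Assumption~\ref{as:sob} with $r=\gamma+d/2$. This holds on domains and on submanifolds \citep{FW12}, where $d$ is the intrinsic dimension. Assumption~\ref{as:dim} holds for every $\gamma$ when $d\ge3$. For the Laplace kernel, $\gamma=1/2$ and it holds for all $d\ge2$.

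\subsection{Dot-product kernels and the NTK}
A dot-product kernel on the sphere $\mathbb S^d$ satisfies Assumption~\ref{as:sob} if its eigenvalue on the harmonics of degree $j$ has order $(1+j)^{-2r}$. The NTK of a fully connected ReLU network with biases has the same RKHS on the sphere as the Laplace kernel \citep{CX21,BB21}. Hence Theorems \ref{thm:main} and \ref{thm:gf} apply to it for all $d\ge2$, with $\beta=1+1/d$.

\subsection{Periodic kernels with the same spectrum}
Consider the circle and the three-dimensional torus, each with the uniform design. On each, order the real Fourier basis by frequency and set $k(x,x')=\sum_ii^{-4}e_i(x)e_i(x')$. The two kernels have the same eigenvalues and uniformly bounded eigenfunctions, so they also have the same embedding index. Their RKHSs are $H^2$ and $H^6$. Interpolation is catastrophic for the first by Theorem~\ref{thm:low}, and tempered for the second by Corollary~\ref{cor}.

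\section{Discussion}\label{sec:disc}

\subsection{Comparison with related results}
For $f^*\in[\HH]^s$ with $0<s\le2$, the choice $\lambda=n^{-\beta/(s\beta+1)}$ in Theorem~\ref{thm:main} gives the $L^2$ rate $n^{-s\beta/(s\beta+1)}$ of \citet{ZLL24} for Sobolev RKHSs. Here it holds in expectation, under a second moment of the noise. Compared with \citet{LZL23}, the bound is two-sided for each individual $f^*$ and covers $\theta\ge\beta$. To our knowledge, Corollary~\ref{cor}(a) is the first upper bound of order $\sigma^2$ for Laplace or NTK interpolation in a fixed dimension $d\ge2$. The last example shows that no theorem based only on the eigenvalues and the embedding index could give this bound.

\subsection{Other discussions}
Several questions remain open.
\begin{itemize}
\item For $\lambda<n^{-\beta}$ we do not decide the cases $d=1$, $1\le r\le3/2$, and $d=r=2$.
\item We have no closed form for $\mathsf V(d,r)$, and we do not claim that it equals the Gaussian value $\beta-1$. For the kernel $\min(x,x')$ on $[0,1]$, interpolation is piecewise linear and the constant is $\int_0^1(u^2+(1-u)^2)\dd u=2/3$, while $\beta-1=1$.
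\item For gradient flow, we prove no matching lower bound when $\sigma^2$ is much smaller than $\BB(\kappa)$.
\end{itemize}

\section{Proofs}\label{sec:proofs}

\subsection{Some bounds}

In order to treat gradient flow, we allow complex ridges and complexify all spaces. Fix $n\ge2$ and $\lambda$ with $|\lambda|\le1$, where $\lambda=0$ or $|\arg\lambda|\le3\pi/4$. Then
\begin{equation}\label{eq:sector}
 |t+\lambda|\asymp t+|\lambda|\qquad(t\ge0).
\end{equation}
Put
\[
 \kappa=|\lambda|+n^{-\beta},\qquad N=\max\big(1,\lfloor n|\lambda|^{1/\beta}\rfloor\big),\qquad h_0=(N/n)^{1/d},\qquad m=\lfloor2\beta\rfloor+1 .
\]
Here $h_0$ is the resolution of the estimator, and a ball of radius $h_0$ holds about $N$ points. We have
\begin{equation}\label{eq:scales}
 h_0^{2r}\asymp\kappa,\qquad N\asymp n\kappa^{1/\beta},\qquad n\kappa\asymp Nh_0^{2\gamma}.
\end{equation}
In the \emph{regularized case} $|\lambda|\ge n^{-\beta}$, we have $\kappa\le2|\lambda|$. In the \emph{interpolating case} $|\lambda|<n^{-\beta}$, we have $N=1$. Assumption~\ref{as:dim} is used only in the interpolating case, through Lemma~\ref{lem:interp}.

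Samples of other sizes will appear. For these we keep the same number $n$ in \eqref{eq:TX} and \eqref{eq:krr}. Define
\[
 \|v\|_X^2=\frac1n\sum_j|v(x_j)|^2+\kappa\|v\|_\HH^2,\qquad Q_\lambda=\lambda(T_X+\lambda)^{-1},\qquad k_X(\cdot,x)=Q_\lambda k_x,
\]
where $Q_0$ is the orthogonal projection onto the functions that vanish on $X$. Define also
\begin{equation}\label{eq:p}
 p_X(x)=\langle k_x,Q_{|\lambda|}k_x\rangle_\HH=\sup\Big\{|v(x)|^2:\ \|v\|_\HH^2+\frac1{n|\lambda|}\sum_j|v(x_j)|^2\le1\Big\}.
\end{equation}
For $\lambda=0$ the constraint forces $v$ to vanish on $X$. By \eqref{eq:sector} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:kX}
 |k_X(x,x')|^2\lesssim p_X(x)\,p_X(x').
\end{equation}
The first lemma is the classical update formula.

\begin{lemma}\label{lem:update}
Add observations indexed by $I$ to a sample with design $X$ and estimator $\hat f$. Let $\hat f^+=\sum_jc_jk_{x_j}$ be the new estimator. Then
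\[
 \hat f^+-\hat f=\sum_{j\in I}c_j\,k_X(\cdot,x_j).
\]
If $I=\{j\}$ and $\lambda\ge0$, then $c_j=(y_j-\hat f(x_j))/(n\lambda+p_X(x_j))$.
\end{lemma}

\begin{proof}
By \eqref{eq:krr}, $\hat f^+(x_j)=y_j-n\lambda c_j$ for every $j$. Hence $(T_X+\lambda)\hat f^+=g_Z+\lambda\sum_{j\in I}c_jk_{x_j}$. This proves the first claim for $\lambda\ne0$, and $\lambda=0$ is a limit. Evaluation at $x_j$ gives the second claim.
\end{proof}

Next we measure the holes. Let $h_*$, the \emph{probe balls} and the local energies $\mathcal E_{z,h}$ be as in Lemma~\ref{lem:sampling} of the appendix. Put $h_l=2^lh_0$ for $0\le l\le\bar l$, where $\bar l$ is the first index with $h_{\bar l}>h_*$. Let $\mathcal Z_l$ be a maximal $h_l$-separated subset of $\XX$. Let $z_l(x)$ be a point of $\mathcal Z_l$ nearest to $x$, so that $|x-z_l(x)|<h_l$.

For $l<\bar l$, call $z\in\mathcal Z_l$ \emph{filled} if each probe ball of $(z,h_l)$ contains at least $N$ design points. At level $\bar l$, call every point filled and set $\mathcal E_{z,h_{\bar l}}(v)=\|v\|_\HH^2$. Let $l(x)$ be the least $l$ for which $z_l(x)$ is filled, and put
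\[
 W(x)=2^{(2r+1)l(x)},\qquad G_{l,z}(v)=\frac1N\sum_{x_j\in B(z,h_l)}|v(x_j)|^2+h_l^{2\gamma}\mathcal E_{z,h_l}(v).
\]

\begin{lemma}\label{lem:holes}
The following statements hold for all $v\in\HH$.
\begin{enumerate}
\item[(a)] If $z\in\mathcal Z_l$ is filled, then $|v|^2\lesssim G_{l,z}(v)$ and $p_X\lesssim h_l^{2\gamma}$ on $B(z,2h_l)$. In particular, $p_X(x)\lesssim h_0^{2\gamma}W(x)$.
\item[(b)] We have $h_l^d\sum_{z\in\mathcal Z_l}G_{l,z}(v)\lesssim2^{2rl}\|v\|_X^2$ and $\int|v|^2W^{-1}\dd\mu\lesssim\|v\|_X^2$.
\item[(c)] If the sample has at least $n/3$ points, then $\sup_x\E W(x)^a\le C_a$ for every $a>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply Lemma~\ref{lem:sampling}, choosing in each probe ball the design point at which $|v|$ is smallest. At level $\bar l$, use the boundedness of $k$ instead. By \eqref{eq:p} and \eqref{eq:scales}, it follows that $p_X\lesssim n|\lambda|/N+h_l^{2\gamma}\lesssim h_l^{2\gamma}$.

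(b) The balls $B(z,h_l)$ have bounded overlap, $h_l^d/N=2^{ld}/n$, and $h_l^{d+2\gamma}\asymp2^{2rl}\kappa$. This gives the first bound. With (a) it gives $\int_{\{l(x)=l\}}|v|^2\dd\mu\lesssim2^{2rl}\|v\|_X^2$. Divide by $2^{(2r+1)l}$ and sum over $l$.

(c) A probe ball of level $l$ contains at least $c2^{ld}N$ points in expectation. Chernoff's bound gives $\PP(l(x)>l)\le C\exp(-c2^{ld})$.
\end{proof}

The next lemma controls clusters of nearby points.

\begin{lemma}\label{lem:interp}
Let Assumption~\ref{as:dim} hold, let $h=n^{-1/d}$, and let the sample size lie in $[n,n+m]$. There are functions $\phi_j\in\HH$ with $\phi_j(x_i)=\delta_{ij}$, and numbers $A_j\ge1$ determined by $x_j$ and the design points within distance $h$ of it, such that
\[
 h^{2\gamma}\Big\|\sum_jb_j\phi_j\Big\|_\HH^2+h^{-d}\Big\|\sum_jb_j\phi_j\Big\|_{L^2}^2\lesssim\sum_jA_j|b_j|^2\qquad\text{for all }(b_j).
\]
Moreover, $\E[A_j^q\mid x_j]\le C$ for some constant $q>1$.
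\end{lemma}

\begin{proof}
Fix a smooth $\chi:\R^D\to[0,1]$, supported in the open unit ball, with $\chi(0)=1$.

Suppose first that $r<d$, that is, $2\gamma<d$. Let $\delta_j=\min(h,\min_{i\ne j}|x_i-x_j|)$, $\phi_j=\chi(2(\cdot-x_j)/\delta_j)$ and $A_j=(h/\delta_j)^{2\gamma}$. The supports lie in disjoint balls, so Lemma~\ref{lem:bumps} gives the inequality. Since $\PP(\delta_j<uh\mid x_j)\lesssim u^d$, any $q\in(1,d/(2\gamma))$ works.

Otherwise $d\ge3$. Let $I_j=\{i\ne j:|x_i-x_j|<h\}$ and
\begin{equation}\label{eq:phi}
 \phi_j(x)=\chi\Big(\frac{x-x_j}{h}\Big)\prod_{i\in I_j}\frac{\langle x-x_i,x_j-x_i\rangle}{|x_j-x_i|^2}.
\end{equation}
By the Leibniz rule, each affine factor multiplies the seminorm $[\,\cdot\,]_h$ of Lemma~\ref{lem:bumps} by at most $C_1h/|x_i-x_j|$, where $C_1=\lceil r\rceil+2$. Put $A_j=\prod_{i\in I_j}2(C_1h/|x_i-x_j|)^2$.

Group the design points by their nearest point in a maximal $h/2$-separated set. The group of $j$ has at most $1+|I_j|\le2^{|I_j|}$ members. By the Cauchy--Schwarz inequality, $[\sum b_j\phi_j]_h^2\lesssim\sum A_j|b_j|^2$ when both sums run over one group. These partial sums are supported in balls of radius $2h$, each of which meets a bounded number of the others. Lemma~\ref{lem:bumps} gives the inequality. Finally, for $1<q<d/2$, independence gives
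\[
 \E[A_j^q\mid x_j]\le\Big(1+C\int_{B(x_j,h)}\frac{h^{2q}}{|x-x_j|^{2q}}\dd\mu(x)\Big)^{n+m}\le(1+C/n)^{n+m}\lesssim1 .\qedhere
\]
\end{proof}

\subsection{Upper bound}

Let $u=(L_k+\lambda)^{-1}f^*$ in the regularized case, and $u=(L_k+\kappa)^{-1}f^*$ in the interpolating case. Put
\[
 g=S_k^*u,\qquad v=\hat f_\lambda-g,\qquad \eta_j=y_j-g(x_j),\qquad \mathcal M=\sigma^2+\BB(\kappa).
\]
The function $f^*-g$ equals $\lambda u$ or $\kappa u$, respectively. Therefore
\begin{equation}\label{eq:g}
 \E|\eta_j|^2+\kappa^2\|u\|_{L^2}^2\lesssim\mathcal M,\qquad \langle g,w\rangle_\HH=\langle u,w\rangle_{L^2}\quad(w\in\HH).
\end{equation}
We first bound $v$ in the empirical norm.

\begin{lemma}\label{lem:energy}
For every sample size $n'\in[n,n+m]$, we have $\E\|v\|_X^2\lesssim\mathcal M/N$.
\end{lemma}

\begin{proof}
\emph{The regularized case.} Since $\E[\eta_jk_{x_j}]=\lambda g$, we can write
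\begin{equation}\label{eq:zeta}
 (T_X+\lambda)v=\frac1n\sum_{j\le n'}(\eta_jk_{x_j}-\lambda g)+\frac{n'-n}{n}\lambda g=\zeta_1+\zeta_2+\zeta_3 .
\end{equation}
Here $\zeta_1$ and $\zeta_2$ are the centered sums over two halves $X_1$ and $X_2$ of the sample, and $\zeta_3$ is the last term. By \eqref{eq:sector},
\[
 \|v\|_X\lesssim\sum_{i=1}^3\|(T_X+|\lambda|)^{-1/2}\zeta_i\|_\HH .
\]
The operator $T_X-T_{X_2}$ is positive semidefinite, and $X_2$ is independent of $\zeta_1$. So Lemma~\ref{lem:holes} gives
\[
 \E\|(T_X+|\lambda|)^{-1/2}\zeta_1\|_\HH^2\le\frac{n'}{n^2}\,\frac{\E[|\eta_1|^2p_{X_2}(x_1)]}{|\lambda|}\lesssim\frac{\mathcal Mh_0^{2\gamma}}{n|\lambda|}\asymp\frac{\mathcal M}{N}.
\]
The same holds for $\zeta_2$. For $\zeta_3$, write $\lambda g=\E[\eta k_x]$ with an independent observation. Jensen's inequality gives the same bound, with $m^2/n^2$ in place of $n'/n^2$.

\emph{The interpolating case.} We have $v=\hat\eta-Q_\lambda g$, where $\hat\eta$ is the KRR fit to the labels $\eta_j$. By \eqref{eq:sector},
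\[
 \sum_j|\hat\eta(x_j)|^2\lesssim\sum_j\eta_j^2,\qquad \|\hat\eta\|_\HH^2\lesssim\eta^\top\mathbb K^{-1}\eta\le\Big\|\sum_j\eta_j\phi_j\Big\|_\HH^2 .
\]
The last step holds because $\eta^\top\mathbb K^{-1}\eta$ is the least squared norm of an interpolant. Lemma~\ref{lem:interp} and \eqref{eq:scales} give $\E\|\hat\eta\|_X^2\lesssim n^{-1}\E\sum_jA_j\eta_j^2\lesssim\mathcal M$.

Next, $|\lambda|/(t+|\lambda|)\le\kappa/(t+\kappa)$ for $t>0$. Together with \eqref{eq:g} and Lemma~\ref{lem:holes}(b), this gives
\[
 \|Q_\lambda g\|_X^2\lesssim\kappa^2\langle g,(T_X+\kappa)^{-1}g\rangle_\HH
 =\kappa^2\sup_{\|w\|_X\le1}|\langle u,w\rangle_{L^2}|^2\lesssim\kappa^2\int u^2W\dd\mu .
\]
The expectation is $O(\mathcal M)$ by Lemma~\ref{lem:holes}(c).
\end{proof}

It remains to remove the weight $W^{-1}$ from Lemma~\ref{lem:holes}(b). This cannot be done for all functions at once, since a function may concentrate in the largest hole. The following proof shows that the estimator does not do so.

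\begin{theorem}[Estimation error]\label{thm:est}
Let $f_\lambda=L_k(L_k+\lambda)^{-1}f^*$, with $f_0=f^*$. Then $\E\|\hat f_\lambda-f_\lambda\|_{L^2}^2\lesssim\mathcal M/N$.
\end{theorem}

\begin{proof}
In the regularized case $f_\lambda=g$. In the interpolating case $\|f_\lambda-g\|_{L^2}^2\lesssim\BB(\kappa)$ and $N=1$. So it suffices to bound $\E\|v\|_{L^2}^2=\sum_lJ_l$, where $J_l=\E\int_{\{l(x)=l\}}|v|^2\dd\mu$. Lemmas \ref{lem:holes}(b) and \ref{lem:energy} give $J_0\lesssim\mathcal M/N$. Fix $l\ge1$.

\medskip\noindent\textbf{Step 1: locating a hole.}
If $l(x)=l$, then $z=z_l(x)$ is filled, and some probe ball $U$ of $z_{l-1}(x)$ contains fewer than $N$ design points. This ball lies in $B(z,2h_l)$.

Consider all pairs $(z,U)$ with $z\in\mathcal Z_l$ and $U\subset B(z,2h_l)$ a probe ball of level $l-1$. Each $z$ and each $U$ belongs to a bounded number of pairs. Let $\mathcal A_{z,U}$ be the event that $z$ is filled and $U$ contains fewer than $N$ points. Then
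\begin{equation}\label{eq:J}
 J_l\lesssim h_l^d\sum_{(z,U)}\E\Big[\one_{\mathcal A_{z,U}}\sup_{B(z,h_l)}|v|^2\Big].
\end{equation}

\noindent\textbf{Step 2: inserting points.}
In each $U$, fix $m$ balls $U_1,\dots,U_m$ of radius $ch_l$ whose doubles are disjoint and lie in $U$. Draw $m$ further independent observations from the model. A superscript $+$ refers to the enlarged sample, and $c_j$ denotes the coefficients of $\hat f^+$.

Let $\mathcal I_U$ be the event that $x_{n+i}\in U_i$ for all $i\le m$. It is independent of the original sample, and $\PP(\mathcal I_U)\gtrsim h_l^{dm}$. On $\mathcal A_{z,U}$, Lemma~\ref{lem:holes}(a) and \eqref{eq:kX} give $|k_X(x,x')|\lesssim h_l^{2\gamma}$ for $x,x'\in B(z,2h_l)$. Moreover, $z$ is still filled in the enlarged sample. Hence, by Lemma~\ref{lem:update}, on $\mathcal A_{z,U}\cap\mathcal I_U$ we have
\[
 \sup_{B(z,h_l)}|v|^2\lesssim F_{z,U}:=G^+_{l,z}(v^+)+h_l^{4\gamma}\sum_{j:\,x_j\in U}|c_j|^2 .
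\]

\noindent\textbf{Step 3: exchangeability.}
Let $\Omega_U$ be the event that $U$ contains at most $N+m-1$ points of $X^+$, and each $U_i$ contains at least one. It contains $\mathcal A_{z,U}\cap\mathcal I_U$. Both $\Omega_U$ and $F_{z,U}$ are invariant under permutations of the $n+m$ observations. Given an unordered sample in $\Omega_U$, the last $m$ points all lie in $U$ with probability at most $((N+m)/n)^m\lesssim h_0^{dm}$. Therefore
\begin{equation}\label{eq:gain}
 \E\Big[\one_{\mathcal A_{z,U}}\sup_{B(z,h_l)}|v|^2\Big]
 \lesssim\frac{\E[F_{z,U}\one_{\Omega_U}\one_{\mathcal I_U}]}{\PP(\mathcal I_U)}
 \lesssim2^{-ldm}\,\E[F_{z,U}\one_{\Omega_U}].
\end{equation}

\noindent\textbf{Step 4: summing over holes.}
Lemma~\ref{lem:holes}(b) gives $h_l^d\sum_zG^+_{l,z}(v^+)\lesssim2^{2rl}\|v^+\|_{X^+}^2$. We still have to bound
\[
 \Sigma_l=h_l^{d+4\gamma}\sum_U\one_{\Omega_U}\sum_{j:\,x_j\in U}|c_j|^2 .
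\]
In the regularized case, $n\lambda c_j=\eta_j-v^+(x_j)$ and $n|\lambda|\asymp Nh_0^{2\gamma}$. The balls $U$ have bounded overlap, so
\[
 \Sigma_l\lesssim\frac{2^{(d+4\gamma)l}}{N}\Big(\frac1n\sum_j|\eta_j|^2+\|v^+\|_{X^+}^2\Big).
\]
In the interpolating case $N=1$. On $\Omega_U$, the ball $U$ then contains one point in each $U_i$ and no other point. Let $\psi_{U,i}$ be a smooth bump that equals one on $U_i$ and is supported in its double. By \eqref{eq:g}, the coefficient of the point in $U_i$ is
\[
 \langle\hat f^+,\psi_{U,i}\rangle_\HH=\langle v^+,\psi_{U,i}\rangle_\HH+\langle u,\psi_{U,i}\rangle_{L^2}.
\]
By Lemma~\ref{lem:bumps} and duality, the squared moduli of these numbers sum to at most $Ch_l^{-2\gamma}\|v^+\|_\HH^2+Ch_l^d\|u\|_{L^2}^2$. Hence
\[
 \Sigma_l\lesssim h_l^{2r}\|v^+\|_\HH^2+h_l^{4r}\|u\|_{L^2}^2\lesssim2^{4rl}\big(\|v^+\|_{X^+}^2+\kappa^2\|u\|_{L^2}^2\big).
\]
Since $d+4\gamma<4r$, Lemma~\ref{lem:energy} and \eqref{eq:g} give $\E\Sigma_l\lesssim2^{4rl}\mathcal M/N$ in both cases. With \eqref{eq:J} and \eqref{eq:gain}, we obtain $J_l\lesssim2^{(4r-dm)l}\mathcal M/N$. This is summable in $l$, because $dm>2\beta d=4r$.
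\end{proof}

Now let $\lambda\ge0$. Since $\|f_\lambda-f^*\|_{L^2}^2\le\BB(\kappa)$, Theorem~\ref{thm:est} and \eqref{eq:scales} prove the upper bound in Theorem~\ref{thm:main}.

\subsection{Lower bound}

In this subsection $\lambda\ge0$. Let $\RR^0$ be the error with noiseless labels. By Assumption~\ref{as:noise},
\begin{equation}\label{eq:bv}
 \RR_n(\lambda)=\RR^0+\sigma^2\,\E V_X,\qquad V_X=\sum_j\|\ell_j\|_{L^2}^2 .
\end{equation}
The next two lemmas complete the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:var}
$\E V_X\gtrsim1/N$. This does not need Assumption~\ref{as:dim}.
\end{lemma}

\begin{proof}
Let $X'=(x_1,\dots,x_{n-1})$, $w=k_{X'}(\cdot,x_n)$ and $p=p_{X'}(x_n)$. Lemma~\ref{lem:update} gives $\ell_n=w/(n\lambda+p)$. We have $w(x_n)=p$ and $\|w\|_\HH^2\le p$. So \eqref{eq:GN} gives $\|w\|_{L^2}^2\gtrsim p^{2+d/(2\gamma)}$, and therefore
\[
 \|\ell_n\|_{L^2}^2\gtrsim p^{d/(2\gamma)}\Big(\frac{p}{n\lambda+p}\Big)^2 .
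\]
For a small constant $c$, Markov's inequality shows that $B(x_n,ch_0)$ contains at most $N-1$ points of $X'$ with probability at least $1/2$. On this event, test \eqref{eq:p} with a bump on that ball. We get
\[
 1/p\lesssim h_0^{-2\gamma}+\frac{N-1}{n\lambda}\lesssim h_0^{-2\gamma},
\]
where the second term is absent if $N=1$. By \eqref{eq:scales}, $\|\ell_n\|_{L^2}^2\gtrsim h_0^d/N^2=1/(nN)$ on this event. Finally, $\E V_X=n\E\|\ell_n\|_{L^2}^2$.
\end{proof}

\begin{lemma}\label{lem:bias}
$\RR^0\gtrsim\BB(\kappa)$.
\end{lemma}

\begin{proof}
Let $\sigma=0$ and $f^*\ne0$. Let $w$ be $(L_k+\kappa)^{-1}f^*$ normalized in $L^2$, and put
\[
 \psi=\kappa(L_k+\kappa)^{-1}w,\qquad \omega=S_k^*(L_k+\kappa)^{-1}w .
\]
Both functions have $L^2$ norm at most one. Also $\langle f^*,\psi\rangle_{L^2}=\BB(\kappa)^{1/2}$ and $S_k^*\psi=\kappa\omega$. Add one observation, and let $\hat f^+=\sum_{j\le n+1}c_jk_{x_j}$ be the new estimator. Then
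\begin{equation}\label{eq:dual}
 \BB(\kappa)^{1/2}\le\E\|\hat f^+-f^*\|_{L^2}+\kappa\,\E\Big|\sum_jc_j\,\omega(x_j)\Big| .
\end{equation}

Let $\Delta_j$ be $f^*(x_j)$ minus the prediction at $x_j$ from the other $n$ observations, so that $\E\Delta_j^2=\RR^0$. By Lemma~\ref{lem:update},
\[
 n\kappa\,c_j=a_j\Delta_j,\qquad a_j=\frac{n\kappa}{n\lambda+p_{X^+\setminus\{x_j\}}(x_j)} .
\]
In the regularized case $a_j\le2$. In the interpolating case, testing \eqref{eq:p} with $\phi_j$ gives $a_j\le n\kappa\|\phi_j\|_\HH^2\lesssim A_j$.

Put $\bar p=\int p_X\dd\mu$. Lemma~\ref{lem:update} and \eqref{eq:kX} give
\[
 \|\hat f^+-\hat f_\lambda\|_{L^2}\lesssim|\Delta_{n+1}|\,\Big(a_{n+1}\,\frac{\bar p}{n\kappa}\Big)^{1/2}.
\]
By Lemma~\ref{lem:holes}, every moment of $\bar p/(n\kappa)$ is bounded, and $a_{n+1}$ has a bounded moment of order $q>1$. By H\"older's inequality, the first term on the right of \eqref{eq:dual} is $O(\sqrt{\RR^0})$. In the regularized case, so is the second, because $\E|\Delta_j\omega(x_j)|\le\sqrt{\RR^0}$.

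In the interpolating case, fix a threshold $\Lambda\ge1$. The indices with $A_j\le\Lambda$ contribute at most $C\Lambda\sqrt{\RR^0}$ to the second term. For the remaining indices, put $\Phi=\sum_{A_j>\Lambda}\omega(x_j)\phi_j$. Then
\[
 \sum_{A_j>\Lambda}c_j\,\omega(x_j)=\langle\hat f^+,\Phi\rangle_\HH=\langle v^+,\Phi\rangle_\HH+\langle u,\Phi\rangle_{L^2}.
\]
Lemma~\ref{lem:interp} gives
\[
 \E\big[\kappa\|\Phi\|_\HH^2+\|\Phi\|_{L^2}^2\big]\lesssim\frac1n\,\E\sum_jA_j\one\{A_j>\Lambda\}\,\omega(x_j)^2\lesssim\Lambda^{1-q}.
\]
Lemma~\ref{lem:energy} and \eqref{eq:g} give $\kappa\E\|v^+\|_\HH^2+\kappa^2\|u\|_{L^2}^2\lesssim\BB(\kappa)$. Altogether,
\[
 \BB(\kappa)^{1/2}\le C\Lambda\sqrt{\RR^0}+C\Lambda^{(1-q)/2}\BB(\kappa)^{1/2}.
\]
Take $\Lambda$ to be a large constant and absorb the last term.
\end{proof}

\paragraph{Proof of Corollary~\ref{cor}.}
Part (a) follows from $\BB(n^{-\beta})\to0$. Part (b) follows from $(\kappa/(t+\kappa))^2\le(\kappa/t)^s$ for $0\le s\le2$. For (c), summation by parts gives
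\[
 \BB(\kappa)\asymp\sum_i\min(1,\kappa^2i^{2\beta})\langle f^*,e_i\rangle_{L^2}^2\asymp\kappa^2\sum_{j\le1+\kappa^{-1/\beta}}j^{2\beta-1-s\beta}\asymp\kappa^{\min(s,2)}.
\]
Now use $\kappa\asymp n^{-\min(\theta,\beta)}$.\qed

\subsection{Gradient flow}

\paragraph{Proof of Theorem~\ref{thm:gf}.}
Let $\Gamma$ consist of the arc $\{|\lambda|=1/\nu,\ |\arg\lambda|\le3\pi/4\}$ and the two rays $\{|\lambda|\ge1/\nu,\ \arg\lambda=\pm3\pi/4\}$, oriented upwards. The residue theorem gives
\[
 \varphi_\nu(t)=\frac1{2\pi\mathrm i}\int_\Gamma\frac{e^{\nu\lambda}}{t+\lambda}\,\frac{\mathrm d\lambda}{\lambda}\qquad(t\ge0).
\]
It follows that
\[
 \hat f^{\rm gf}_\nu-(I-e^{-\nu L_k})f^*=\frac1{2\pi\mathrm i}\int_\Gamma e^{\nu\lambda}(\hat f_\lambda-f_\lambda)\,\frac{\mathrm d\lambda}{\lambda}.
\]
Let $\kappa=\nu^{-1}+n^{-\beta}$, and let $\lambda\in\Gamma$ have modulus $a/\nu$. Then $\kappa\le|\lambda|+n^{-\beta}\le a\kappa$. For $|\lambda|\le1$, Theorem~\ref{thm:est} gives
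\[
 \E\|\hat f_\lambda-f_\lambda\|_{L^2}^2\lesssim a^2\big(\sigma^2+\BB(\kappa)\big)\kappa^{-1/\beta}/n .
\]
This also holds for $|\lambda|>1$, because \eqref{eq:zeta} with $n'=n$ then gives $\E\|v\|_\HH^2\lesssim\E|\eta_1|^2/n$. On the rays, $|e^{\nu\lambda}|=e^{-a/\sqrt2}$. Minkowski's inequality now proves \eqref{eq:gf}.

The variance term of a filter $\varphi$ is $\sigma^2n^{-2}\E\int|\varphi(\mathbb K/n)(k(x_j,x))_j|^2\dd\mu(x)$, which is monotone in $|\varphi|$. Since $\varphi_\nu(t)\ge(t+1/\nu)^{-1}$, Lemma~\ref{lem:var} shows that the error of gradient flow is at least $c\sigma^2\kappa^{-1/\beta}/n$. If $\BB(\kappa)\le C_0\sigma^2$, this is the order of the right side of \eqref{eq:gf}. Both directions of the last claim follow from the triangle inequality.\qed

\subsection{The limit of the interpolation error}

\paragraph{Proof of Theorem~\ref{thm:limit}.}
Let $\lambda=0$. By Theorem~\ref{thm:main} and \eqref{eq:bv}, we have $\RR^0\to0$ and $\E V_X\asymp1$. So it suffices to prove that the $w_z$ exist and that $\E V_X\to\E\sum_zw_z^2$.

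\medskip\noindent\textbf{Step 1: truncation.}
We have $\|\sum b_j\ell_j\|_\HH\le\|\sum b_j\phi_j\|_\HH$. Hence Lemmas \ref{lem:holes} and \ref{lem:interp} give
\begin{equation}\label{eq:schur}
 \int\ell_j^2\,W^{-1}\dd\mu\lesssim\frac{A_j}{n},\qquad \sum_j\frac{\ell_j(x)^2}{A_j}\lesssim W(x).
\end{equation}
For the second bound, note that $|\sum b_j\ell_j(x)|^2\lesssim W(x)\sum A_jb_j^2$ by Lemma~\ref{lem:holes}(a), and take $b_j=\ell_j(x)/A_j$.

Let $a=(q-1)/2$. Use the first bound for the pairs $(x,j)$ with $W(x)\le A_j^a$, and the second bound for the other pairs. This yields
\begin{equation}\label{eq:trunc}
 \E\sum_{A_j>\Lambda}\|\ell_j\|_{L^2}^2\lesssim\E\big[A_1^{1+a}\one\{A_1>\Lambda\}\big]+\E\int W^{1+1/a}\one\{W>\Lambda^a\}\dd\mu\lesssim\Lambda^{-a}.
\end{equation}

\noindent\textbf{Step 2: screening.}
We show that distant points have little influence, which is a form of the screening effect in kriging \citep{S02}. For $\varepsilon\ge0$ and $f\in C_c^\infty(\R^d)$, let $\|f\|_\varepsilon^2=\int|\mathcal Ff(\xi)|^2(\varepsilon^2+|\xi|^2)^r\dd\xi$, where $\mathcal F$ is the Fourier transform. The dual norm $\|\cdot\|_{\varepsilon,*}$ is the Hilbert norm with the reciprocal weight, up to a fixed factor. It is nonincreasing in $\varepsilon$. For a finite set $Y\not\ni0$, put
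\[
 s_\varepsilon(Y)=\sup\{f(0):\ \|f\|_\varepsilon\le1,\ f|_Y=0\}.
\]
By the Hahn--Banach theorem, $s_\varepsilon(Y)$ is the least dual norm of a measure $\delta_0-\sum_{z\in Y}w_z\delta_z$. When it is finite, we call the minimizer $\mathfrak m_\varepsilon(Y)$. The weights of $\mathfrak m_0(\Pi_R)$ are the $w_z^R$. Almost surely, $s_0(\Pi_R)$ is nonincreasing in $R$, and it is finite for large $R$ by Lemma~\ref{lem:sampling} on $\R^d$.

Let $\underline s_\varepsilon(R)$ be the same supremum for $Y=\Pi_R$, restricted to functions supported in $\{|z|<R\}$. It increases to $\underline s_0(R)$ as $\varepsilon\downarrow0$. We claim that
\begin{equation}\label{eq:screen}
 s_0(\Pi_R)-\underline s_0(R)\to0\quad\text{almost surely as }R\to\infty .
\end{equation}

Choose $f_R$ within $1/R$ of attaining $s_0(\Pi_R)$, and put $\tilde f=R^{-\gamma}f_R(R\,\cdot)$. Then $\|\tilde f\|_0\le1$. The zeros $R^{-1}\Pi_R$ of $\tilde f$ become dense in the unit ball. By Lemma~\ref{lem:sampling}, $\tilde f\to0$ uniformly on $O=\{|z|<3/4\}$. Since $\tilde f$ is bounded in $H^r(O)$, it tends to zero in $H^{r'}(O)$ for every $r'<r$. Let $\chi_0=\chi(2\,\cdot)$. Then \eqref{eq:screen} follows by scaling back, once we show that $\|\chi_0\tilde f\|_0\le1+o(1)$.

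Write $r=r_0+\varsigma$ with $r_0$ an integer and $0\le\varsigma<1$, and put $F=\nabla^{r_0}\tilde f$. Up to a fixed factor, $\|\tilde f\|_0$ is the $L^2$ norm of $F$ if $\varsigma=0$, and its Slobodeckij seminorm of order $\varsigma$ otherwise. The difference $\nabla^{r_0}(\chi_0\tilde f)-\chi_0F$ involves only derivatives of $\tilde f$ of order below $r_0$, so it tends to zero in $H^\varsigma$. Since $0\le\chi_0\le1$, this settles the case $\varsigma=0$. If $\varsigma>0$, use
\[
 |(\chi_0F)(z)-(\chi_0F)(z')|\le|F(z)-F(z')|+|\chi_0(z)-\chi_0(z')|\big(|F\one_O|(z)+|F\one_O|(z')\big).
\]
The last term adds at most $C\|F\|_{L^2(O)}=o(1)$ to the seminorm. This proves \eqref{eq:screen}.

\medskip\noindent\textbf{Step 3: the local limit.}
Let $x$ be an interior Lebesgue point of the density $\varrho$ of $\mu$. Rescale the design to $Y_n=(n\varrho(x))^{1/d}(X-x)$. The numbers $\ell_j(x)$ are the weights of $\mathfrak m_{\varepsilon_n}(Y_n)$, where $\varepsilon_n=b(n\varrho(x))^{-1/d}$. On each bounded set, $Y_n$ converges to $\Pi$ in total variation. We couple them so that, with probability tending to one, they agree on a ball whose radius tends to infinity. When they agree on $\{|z|<R\}$, Pythagoras' theorem gives
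\begin{equation}\label{eq:pyth}
 \|\mathfrak m_0(\Pi_R)-\mathfrak m_{\varepsilon_n}(Y_n)\|_{\varepsilon_n,*}^2\le s_0(\Pi_R)^2-\underline s_{\varepsilon_n}(R)^2 .
\end{equation}
By \eqref{eq:screen}, the right side vanishes as $n\to\infty$ and then $R\to\infty$.

The measure on the left of \eqref{eq:pyth} is supported on $Y_n$. Test it against the rescaled functions $\sum b_j\phi_j$ of Lemma~\ref{lem:interp}, whose deterministic bound is equally valid on $\R^d$. This shows that $\sum_j(\ell_j(x)-w_j^R)^2/A_j$ is at most a constant times \eqref{eq:pyth}, where $w^R$ is extended by zero.

Define $A_z$ for $z\in\Pi$ by the same local formula as $A_j$, after rescaling. For $R'>R$ we have
\[
 \|\mathfrak m_0(\Pi_R)-\mathfrak m_0(\Pi_{R'})\|_{0,*}^2=s_0(\Pi_R)^2-s_0(\Pi_{R'})^2 .
\]
The same test shows that $w^R$ converges almost surely, in $\ell^2(\Pi)$ with weights $1/A_z$, to a limit $w$. Therefore, for each $\Lambda$,
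\[
 \sum_{A_j\le\Lambda}\ell_j(x)^2\to\sum_{A_z\le\Lambda}w_z^2\quad\text{in probability}.
\]
By \eqref{eq:schur} and Lemma~\ref{lem:holes}(c), the left side has a second moment that is bounded in $n$ and $x$. So we may take expectations and integrate over $x$. Finally, let $\Lambda\to\infty$ and use \eqref{eq:trunc} and monotone convergence.\qed

\subsection{Low dimensions}

\paragraph{Proof of Theorem~\ref{thm:low}.}
Let $h=n^{-1/d}$, so that $n\lambda=ah^{2\gamma}$. Take a maximal $4h$-separated subset of $\XX$, which has order $n$ elements. Call one of its elements $z$ \emph{paired} if $B(z,h/2)$ contains exactly two design points and $B(z,2h)$ contains no others. For $n\ge C$, each $z$ is paired with probability at least $c$.

Let $z$ be paired, with points $x_i$ and $x_j$ at distance $\xi_zh$. The function $\phi_j$ of \eqref{eq:phi} has a single affine factor, so $\|\phi_j\|_\HH\lesssim h^{-\gamma}/\xi_z$. Comparing $\ell_j$ with $\phi_j$ in the KRR objective gives
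\[
 \|\ell_j\|_\HH\lesssim h^{-\gamma}/\xi_z,\qquad (\ell_j(x_j)-1)^2+\ell_j(x_i)^2\le n\lambda\|\phi_j\|_\HH^2\lesssim a/\xi_z^2 .
\]
Suppose that $\xi_z\ge C_2\sqrt a$ for a large constant $C_2$. Then $\ell_j(x_j)-\ell_j(x_i)\ge1/3$, so $\operatorname{Lip}(\ell_j)\ge1/(3\xi_zh)$. The second inequality in \eqref{eq:GN} gives $\|\ell_j\|_{L^2}^2\gtrsim h^d/\xi_z^2$. Hence
\begin{equation}\label{eq:pairs}
 V_X\gtrsim\frac1n\sum_{z\text{ paired}}\xi_z^{-2}\,\one\{\xi_z\ge C_2\sqrt a\}.
\end{equation}

Condition on which of the balls $B(z,h/2)$ and $B(z,2h)$ contain each design point. The $\xi_z$ are then independent, and $\PP(\xi_z\le t)\asymp t^d$ for $t\le1$. For a large constant $C_3$, it follows that $\PP(t\le\xi_z<C_3t)\gtrsim t^d$ whenever $t\le1/C_3$. Summing over a geometric sequence of values of $t$ gives the stated bounds on $\E V_X$ for small $a$. For $a$ bounded away from zero, they follow from Lemma~\ref{lem:var}.

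Now let $a=0$. Moving one design point changes the number of paired elements by at most two. By the bounded differences inequality, this number is at least $cn$ with probability tending to one. If $d=1$, then $\min_z\xi_z=O_\PP(1/n)$, and a single term of \eqref{eq:pairs} suffices. If $d=2$, the variables $\min(\xi_z^{-2},n)$ have mean at least $c\log n$ and second moment at most $Cn$. By Chebyshev's inequality, their sum exceeds $cn\log n$ with probability tending to one. The conditional error is at least $\sigma^2V_X$, which finishes the proof.\qed

\appendix
\section{Auxiliary results on Sobolev spaces}

Let $M=\lceil r\rceil$. For a smooth function $\phi$ on $\R^D$, put $[\phi]_h=\max_{|\alpha|\le M}h^{|\alpha|}\|\partial^\alpha\phi\|_\infty$.

\begin{lemma}\label{lem:bumps}
Let finitely many smooth functions $\phi_j$ be supported in Euclidean balls with centers in $\XX$ and radii $h_j\le2$. Suppose that each ball meets a bounded number of the others. Then
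\[
 \Big\|\sum_j\phi_j\Big\|_\HH^2\lesssim\sum_jh_j^{-2\gamma}[\phi_j]_{h_j}^2,\qquad
 \Big\|\sum_j\phi_j\Big\|_{L^2}^2\lesssim\sum_jh_j^{d}[\phi_j]_{h_j}^2 .
\]
\end{lemma}

\begin{proof}
After splitting into a bounded number of families, we may assume that the balls are disjoint. For $t=0$ and $t=M$, the map $(b_j)\mapsto\sum b_j\phi_j$ is bounded from $\ell^2$ with weights $h_j^{d-2t}[\phi_j]_{h_j}^2$ to $H^t(\XX)$. Interpolation gives the same for $t=r$.
\end{proof}

\begin{lemma}[Sampling inequality]\label{lem:sampling}
There are constants $h_*,\theta_*\in(0,1/2]$ with the following property. For $z\in\XX$ and $h\le h_*$, there are at most $C$ \emph{probe balls} $B(z',\theta_*h)\subset B(z,h)$ and a functional $\mathcal E_{z,h}\ge0$ on $\HH$ such that
\[
 \sup_{B(z,2h)}|v|^2\lesssim\sum_{z'}|v(x_{z'})|^2+h^{2\gamma}\mathcal E_{z,h}(v)
\]
for all $v\in\HH$ and every choice of one point $x_{z'}$ in each probe ball. Moreover, $\sum_z\mathcal E_{z,h}(v)\lesssim\|v\|_\HH^2$ when $z$ runs over an $h$-separated set. On $\R^d$ the inequality holds for all $h>0$, with $\mathcal E_{z,h}(v)$ the squared $H^r$ seminorm of $v$ on the ball of radius $2h$.
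\end{lemma}

\begin{proof}
In a domain, extend $v$ boundedly to $H^r(\R^d)$. Let $\mathcal E_{z,h}(v)$ be the squared Sobolev--Slobodeckij seminorm of order $r$ on the Euclidean ball of radius $2h$ about $z$. Bounded overlap gives the bound on the sum. The Bramble--Hilbert lemma \citep{DS80}, the Sobolev embedding and scaling give a polynomial $P$ of degree less than $M$ with $|v-P|^2\lesssim h^{2\gamma}\mathcal E_{z,h}(v)$ on that ball.

By the cone condition, $B(z,h/2)$ contains a cube of side $ch$. Let the centers $z'$ form a regular grid in this cube, with $M$ points per side. No nonzero polynomial of degree less than $M$ vanishes on the grid. By equivalence of norms and scaling, $|P|+h|\nabla P|\lesssim\max_{z'}|P(z')|$ on the ball. For small $\theta_*$, this implies $|P|\lesssim\max_{z'}|P(x_{z'})|$, and the claim follows. On a manifold, argue in the same way in a chart of a fixed finite atlas.
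\end{proof}

We also use the Gagliardo--Nirenberg inequalities
\begin{equation}\label{eq:GN}
 \|v\|_\infty\lesssim\|v\|_{L^2}^{1-1/\beta}\|v\|_\HH^{1/\beta},\qquad
 \operatorname{Lip}(v)\lesssim\|v\|_{L^2}^{1-\vartheta}\|v\|_\HH^{\vartheta}\quad\text{if }\vartheta=\frac{1+d/2}{r}<1 .
\end{equation}
On $\R^d$ they follow from Fourier inversion, by splitting the frequencies at a suitable radius and applying the Cauchy--Schwarz inequality. They pass to $\XX$ through Stein's extension operator or through charts.

\end{document}
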